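\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the Ground State Energies of Harper Operators near Quarter Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flux phase conjecture predicts that the ground state energy of free fermions of density $\nu$ on $\Z^2$ is minimized, over all magnetic fields, by the constant flux $2\pi\nu$. It is known at $\nu=\frac12$ and, by a recent computer-assisted proof, at $\nu=\frac14$. We prove that the optimal flux follows the density throughout an open interval around $\frac14$, irrational densities included, in two settings:
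\begin{enumerate}[label=(\roman*)]
\item among all periodic fields, once an arbitrarily small positive Wilson plaquette term is added to the energy;
\item without that term, among all periodic fields whose mean plaquette cosine is at most $\cos2\pi\nu$, and among all periodic fields uniformly close to $2\pi\nu$.
\end{enumerate}
We also determine the ground states at quarter filling for every gauge group $U(n)$, at one small Wilson coupling that does not depend on $n$. The main tool is a trace inequality for two unitaries, proved by hand using Hermite interpolation at operator-valued nodes. The computer-assisted theorem is needed only to make the coupling in (i) arbitrarily small.
\end{abstract}

\section{Introduction}
Let $u,v:\Z^2\to U(1)$, and define unitaries on $\ell_2(\Z^2)$ by
\begin{equation}\label{eq:UV}
Uf(x):=u(x)f(x+e_1),\qquad Vf(x):=v(x)f(x+e_2).
\end{equation}
Their commutator $W:=UVU^*V^*$ is multiplication by $e^{i\phi(x)}$, where $\phi(x)\in(-\pi,\pi]$ is the flux through the plaquette at $x$. By a \emph{field} we mean a periodic function $\phi$, of any period. Up to a gauge transformation it determines the operator
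$$H=H_\phi:=U+U^*+V+V^*.$$
A constant field $\phi\equiv2\pi\theta$ gives Harper's operator. For irrational $\theta$, the operator $4-H$ then has the spectrum of the almost-Mathieu operator with potential $2-2\cos2\pi x$.

Write $\av{\cdot}$ for the average of a periodic function on $\Z^2$, and $\tau(T):=\av{T(x,x)}$ for the trace per site. The density of states $\rho$ is defined by $\int f\,d\rho=\tau f(H)$. The \emph{ground state energy at density $\nu$} is
\begin{equation}\label{eq:E}
E_\nu(\phi):=\inf\Big\{\int e\,\vartheta(e)\,d\rho(e)\ :\ 0\le\vartheta\le1,\ \int\vartheta\,d\rho=\nu\Big\}.
\end{equation}
It is the energy per site of free fermions occupying the lowest fraction $\nu$ of the states. As $\nu\to0$, the ratio $E_\nu/\nu$ tends to the bottom of the spectrum, the quantity studied by Detherage, Srivastava and Stier \cite{DSS}. They point out that the good nonasymptotic bounds for Harper's operator come from special calculations, with no systematic method behind them.

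At positive density there is a precise prediction for the best possible bound. The \emph{flux phase conjecture} originates with Hasegawa, Lederer, Rice and Wiegmann \cite{HLRW}; see \cite{LL} for the formulation with nonconstant fields. It asserts that
\begin{equation}\label{eq:conj}
E_\nu(\phi)\ge E_\nu(2\pi\nu)\qquad\text{for every field $\phi$.}
\end{equation}
Lieb \cite{Lieb} proved this for $\nu=\frac12$, and the case $\nu=\frac14$ was recently settled with computer assistance \cite{Q}. The characteristic feature of the conjecture is that the optimal flux moves continuously with the density, so that there is always exactly one flux quantum per particle. This cannot be seen at isolated densities, and we know of no previous result that establishes it on an interval.

We prove three results. The first two give this locking of flux to density near $\nu=\frac14$. They fall short of \eqref{eq:conj} itself: the first adds an arbitrarily small term to the energy, and the second restricts the competing fields. Remark \ref{rem:zero} identifies the one estimate, at the single density $\frac14$, that would close the gap.

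We measure the distance to the predicted minimizers by
$$\cD_\nu(\phi):=\av{(|\phi|-2\pi\nu)^2}+\sum_{j=1,2}\big\langle|e^{i\phi(\cdot+e_j)}-e^{i\phi}|^2\big\rangle,$$
which vanishes exactly when $\phi\equiv2\pi\nu$ or $\phi\equiv-2\pi\nu$.

\paragraph{All fields, with a small Wilson term.}
In lattice gauge theory the field has an energy of its own. For staggered fermions \cite{KS}, whose hopping carries a background flux $\pi$, the usual plaquette energy is $\kappa\av{\cos\phi}$ with $\kappa>0$. On its own this term favors flux $\pi$, at every density.

\begin{theorem}\label{thm:main}
There is a constant $\kappa_0\in(0.037,0.04)$ with the following property. For every $\kappa\in(0,\kappa_0]$ there are $\varepsilon,c>0$ such that, for all $|\nu-\frac14|<\varepsilon$ and all fields $\phi$,
$$E_\nu(\phi)+\kappa\av{\cos\phi}\ \ge\ E_\nu(2\pi\nu)+\kappa\cos2\pi\nu+c\,\cD_\nu(\phi).$$
In particular, the constant fields $\pm2\pi\nu$ are the only minimizers.
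\end{theorem}

The constants do not depend on the period of $\phi$. The case $\kappa=\kappa_0$ is proved in Section \ref{sec:density} and is independent of \cite{Q}. The remaining cases are proved in Section \ref{sec:small}.

\paragraph{Two classes of fields, with no Wilson term.}
\begin{theorem}\label{thm:free}
There are $\varepsilon,c>0$ such that, for all $|\nu-\frac14|<\varepsilon$,
$$E_\nu(\phi)\ge E_\nu(2\pi\nu)+c\,\cD_\nu(\phi)$$
whenever the field $\phi$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\av{\cos\phi}\le\cos2\pi\nu$;
\item $\norm{\phi-2\pi\nu}_\infty\le\varepsilon$.
\end{enumerate}
\end{theorem}

Condition (a) is a single scalar inequality and allows arbitrarily rough fields. Part (b) says that the flux phase is stable against small modulations of every wavelength, with one constant for all of them. The proof is in Section \ref{sec:density} and does not use \cite{Q}.

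\paragraph{Arbitrary gauge groups.}
Now let $u,v$ in \eqref{eq:UV} be periodic functions with values in $U(n)$, acting on $\ell_2(\Z^2;\C^n)$. Normalize $\tau$ by $\tau(1)=1$ and define $E_\nu(U,V)$ by \eqref{eq:E}. Put $\norm T_2^2:=\tau(T^*T)$ and
$$\cD(U,V):=\norm{W+W^*}_2^2+\norm{WU-UW}_2^2+\norm{WV-VW}_2^2.$$

\begin{theorem}\label{thm:gauge}
There is an absolute constant $c>0$ such that, for every $n$ and all such $U,V$,
$$E_{1/4}(U,V)+\kappa_0\Re\tau(W)\ \ge\ E_{1/4}(\pi/2)+c\,\cD(U,V).$$
\end{theorem}

The proof is in Section \ref{sec:hermite}. The inequality behind it is the starting point for the other two theorems.

\paragraph{Example.}
The minimizers in Theorem \ref{thm:gauge} are the pairs for which $W^2=-1$ and $W$ commutes with $U$ and $V$. On the two eigenspaces of $W$ they satisfy the Harper relation with flux $\frac\pi2$ and $-\frac\pi2$. For the gauge group $U(1)$ one sign must be chosen, so time reversal symmetry is broken. For $SU(2)$ each $W(x)$ has both eigenvalues $\pm i$, so a ground state consists of two quantum Hall layers of opposite chirality.

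\subsection{Related work}
Bounds on the edge of the spectrum of Harper's operator were proved by B\'eguin, Valette and \.Zuk \cite{BVZ} and by Boca and Zaharescu \cite{BZ}. Ozawa \cite{Oz} used them in sum-of-squares arguments related to Property (T). The papers \cite{DSS,BWZ} compare such edges with those of semiclassical operators on $\R^d$. Like the arguments in \cite{BZ,Oz}, ours rests on short identities in $U$ and $V$. The difference is that no commutation relation may be assumed here, since the relation is what we want to determine.

Periodic nonconstant fields were studied by Barelli, Bellissard and Rammal \cite{BBR}, and Lieb and Loss \cite{LL} solved the flux problem on several classes of graphs. The half-filling theorem \cite{Lieb,MN} uses reflection positivity, as does the stability theorem of Goller and Porta \cite{GP} for $\Z_2$ gauge fields. That method depends on the particle-hole symmetry of half filling.

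The closest work is \cite{Q}. It uses a computer-assisted sum-of-squares bound to show that $\pm\frac\pi2$ are the only periodic minimizers of $E_{1/4}$, and it also treats large finite tori. For $U(1)$ fields at $\nu=\frac14$ exactly, it identifies the minimizers without any Wilson term, which our method does not. What is new here is the interval of densities, the nonabelian case, and a certificate that can be checked by hand.

Our argument combines Chambers' relation \cite{Ch} with Klein's trace inequality. Deducing the persistence of ground states from a lower bound on the cost of defects, as in Section \ref{sec:density}, is the familiar role of the Peierls condition in statistical mechanics.

\subsection{Preliminaries}
\paragraph{Notation.}
The \emph{degree} of a word in $U^{\pm1},V^{\pm1}$ is its pair of exponent sums. A \emph{graded pair} is a pair of unitaries in a $C^*$-algebra with a tracial state $\tau$ that vanishes on all words of nonzero degree. All the pairs above are graded. Parts of a polynomial with different degrees are orthogonal for $\norm\cdot_2$. The measure $\rho$ is even, because its odd moments vanish. We set
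$$S:=H^2-4,\qquad K:=U^4+U^{-4}+V^4+V^{-4},\qquad R:=S^2-12-K,$$
so that $-4\le S\le12$ and $-4\le K\le4$.

\paragraph{Klein's inequality.}
The trace of a product of two positive operators is nonnegative. Hence there is a probability measure $\mathfrak m$ on $[-4,12]\times[-4,4]$ with
\begin{equation}\label{eq:klein}
\int f_1(s)f_2(k)\,d\mathfrak m(s,k)=\tau\big(f_1(S)f_2(K)\big)
\end{equation}
for continuous $f_1,f_2$, although $S$ and $K$ need not commute. In particular $\int(s^2-12-k)^2\,d\mathfrak m=\norm R_2^2$.

\paragraph{Chemical potentials.}
For $\mu>0$ let
$$\Omega_\mu:=\tau\max(|H|,\mu),\qquad N_\mu:=\rho((-\infty,-\mu)).$$
Since $\rho$ is even, any $\vartheta$ with $0\le\vartheta\le1$ satisfies
$\int(e+\mu)\vartheta\,d\rho=\frac12(\mu-\Omega_\mu)+\int|e+\mu|\,|\vartheta-1_{e<-\mu}|\,d\rho$. Therefore
\begin{equation}\label{eq:dual}
E_\nu+\mu\nu\ \ge\ \tfrac12(\mu-\Omega_\mu)+\operatorname{dist}(-\mu,\operatorname{spec}H)\,|\nu-N_\mu|,
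\end{equation}
with equality if $\nu=N_\mu$.

\paragraph{Fields close to $\frac\pi2$.}
Chambers' relation \cite{Ch} at flux $\frac\pi2$ reads $H^4-8H^2+4=K$, that is, $R=0$. Each word equals some $U^aV^b$ times a product of translates of $W^{\pm1}$. So $\norm R\le2$ when $\norm{\phi-\frac\pi2}_\infty$ is small. Then $S^2\ge6$, and the spectrum of $H$ avoids
$$I:=\{e:\tfrac32\le|e|\le\tfrac52\}.$$
The lowest gap at flux $\frac\pi2$ has label one \cite{TKNN,CEY}. This means that for constant fields $\xi$ near $\frac\pi2$,
\begin{equation}\label{eq:label}
N_\mu(\xi)=\frac{\xi}{2\pi}\qquad(\tfrac32\le\mu\le\tfrac52).
\end{equation}

\section{Constructing a majorant via Hermite interpolation}\label{sec:hermite}
The natural way to bound $\Omega_\mu$ is to majorize $\max(|e|,\mu)$ by a polynomial, whose trace is a finite sum over closed walks. This can never be sharp, because the spectrum at flux $\frac\pi2$ consists of intervals. However, at that flux the operator $K$ records the position within each band. We therefore let the polynomial depend on $K$, and use \eqref{eq:klein} to handle the failure of $K$ to commute with $H$ for other fields. The result is the following.

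\begin{theorem}\label{thm:cert}
There are constants $\lambda_0\in(0.074,0.08)$ and $m>0$ such that every graded pair satisfies
$$\Omega_2-\lambda_0\Re\tau(W)\ \le\ \Omega_2(\pi/2)-m\,\cD(U,V).$$
\end{theorem}

We put $\kappa_0:=\lambda_0/2$. Theorem \ref{thm:gauge} then follows from \eqref{eq:dual} and \eqref{eq:label}.

\subsection{Defining the majorant}
We have $\Omega_2=\tau g(S)$, where $g(s):=\max(\sqrt{4+s},2)$. For $k\in[-4,4]$ set
$$r:=\sqrt{12+k},\qquad q:=\sqrt{4+r}.$$
Let $p_k$ be the cubic that agrees with $g$ to first order at $s=r$ and at $s=-r$. Using $r=(q-2)(q+2)$, we find
\begin{align}
p_k(s)&=2+(s+r)^2\Big(\frac1{4r(q+2)}-\beta(k)(s-r)\Big)\label{eq:p1}\\
&=h(k)+h'(k)(s^2-12-k)+\alpha(k)s-\beta(k)s^3,\label{eq:p2}
\end{align}
where
$$h=1+\frac q2,\qquad h'=\frac1{8rq},\qquad\beta=\frac1{8rq(q+2)^2},\qquad\alpha=\frac1{2(q+2)}+\beta r^2.$$

\begin{lemma}\label{lem:major}
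There is $c_*>0$ such that $p_k(s)\ge g(s)+c_*(s^2-12-k)^2$ on $[-4,12]\times[-4,4]$.
\end{lemma}
\begin{proof}
The quotient $(p_k-g)/(s^2-r^2)^2$ extends continuously to this compact set, since $g$ is smooth near $\pm r$. It suffices to show that the quotient is positive. For $s\le0$ this is clear from \eqref{eq:p1}.

Let $\psi(s):=p_k(s)-\sqrt{4+s}$, so that $\psi(0)>0$. Since $2\sqrt2\le r\le4$ and $2.613<q<2.83$,
$$p_k(12)-2=\frac{(12+r)^2}{4r}\cdot\frac1{q+2}\Big(1-\frac{12-r}{2q(q+2)}\Big)\ge\frac{16}{4.83}\Big(1-\frac{9.18}{24.1}\Big)>2.$$
Thus $\psi(12)>0$. As $\psi(s)\to-\infty$ for $s\to\infty$, there is a zero beyond $12$. Also $\psi''''>0$, so $\psi$ has at most four zeros counted with multiplicity. The number of zeros in $(0,12)$ is therefore even and at most three. Hence the zero at $r$ is exactly double, and it is the only one in $[0,12]$.
\end{proof}

No word in $S$ has degree in $4\Z^2$, so $\tau(\alpha(K)S)=0$. The part of $S^2$ with degree in $4\Z^2$ is $12+K+Y$, where $Y$ is a sum of eight conjugates of $W^{\pm1}$. Integrating Lemma \ref{lem:major} against $\mathfrak m$ gives
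\begin{equation}\label{eq:start}
\Omega_2+c_*\norm R_2^2\ \le\ \tau h(K)+\tau\big(h'(K)Y\big)-\tau\big(\beta(K)S^3\big).
\end{equation}
Equality holds when $R=0$, because $\mathfrak m$ is then supported on $s=\pm r$.

\subsection{Cubic term analysis}
Define
$$w:=\Re\tau(W),\qquad d_1:=U^2V+VU^2,\qquad d_2:=V^2U+UV^2,\qquad D:=\tfrac14\big(\norm{d_1}_2^2+\norm{d_2}_2^2\big).$$
Then $\tau Y=8w$, and $D-1$ is the mean real trace of a loop around a horizontal or a vertical domino.

The only degrees in $4\Z^2$ that occur in $S^3$ are $(0,0)$, $(\pm4,0)$ and $(0,\pm4)$. Write the parts of degree $(0,0)$, $(4,0)$ and $(0,4)$ as $Z_0$, $Z_1U^4$ and $Z_2V^4$.

\begin{lemma}\label{lem:cubic}
We have $\norm{Z_0}\le96$ and
$$\tau Z_0=48w+24D,\qquad\big|2\Re\tau(Z_1+Z_2)+16w\big|\le56D,\qquad\norm{Z_1}_2+\norm{Z_2}_2\le24\sqrt{2D}.$$
\end{lemma}
\begin{proof}
Of the $36$ closed walks of length four, $28$ reduce to the empty word and $8$ surround a plaquette. Of the $400$ closed walks of length six, $232$ reduce to the empty word, $144$ surround a plaquette, and $24$ surround a domino. Hence
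$$\tau H^2=4,\qquad\tau H^4=28+8w,\qquad\tau H^6=232+144w+24(D-1),$$
which gives $\tau S^3=48w+24D$. The operator $Z_0$ is a sum of words, and setting $U=V=1$ in it shows that there are $48+24\cdot2=96$ of them.

Let $M_\pm:=UV^{\pm1}+V^{\pm1}U$. Then $Z_1U^4$ is the sum of the six ordered products of $U^2$, $M_+$ and $M_-$. Put
$$a_j:=U^{j-1}(VUV^*U^*)U^{1-j},\qquad b_j:=U^{j-1}(V^*UVU^*)U^{1-j}.$$
The three products in which $M_+$ precedes $M_-$ add up to $P(a)U^4$, where
$$P(a):=(1+a_1)(1+a_2)+(1+a_3)(1+a_4)+(1+a_1)a_2a_3(1+a_4).$$
The other three add up to $P(b)U^4$. With $y_j:=1+a_ja_{j+1}$ we have the identities
\begin{align*}
P(a)&=y_1y_3+y_2+a_1y_2+y_2a_4+a_2+a_3,\\
y_1a_2^*y_2&=a_1a_2a_3+a_1+a_2^*+a_3.
\end{align*}
Moreover $\norm{y_j}\le2$, $\norm{y_j}_2=\norm{d_1}_2$, $\Re\tau y_j=\frac12\norm{d_1}_2^2$ and $\Re\tau a_j=w$. It follows that
$$\Re\tau P(a)+2w=\Re\tau(y_1y_3)+\tfrac12\norm{d_1}_2^2+2\Re\tau(y_1a_2^*y_2).$$
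The right side is at most $\frac72\norm{d_1}_2^2$ in absolute value. The same holds for $b$, so $|\Re\tau Z_1+4w|\le7\norm{d_1}_2^2$. Finally $\norm{a_j+b_j}_2=\norm{d_2}_2$, so the first identity gives $\norm{Z_1}_2\le10\norm{d_1}_2+2\norm{d_2}_2$. Exchanging $U$ and $V$ and adding completes the proof.
\end{proof}

The term $24D$ is the source of the stability. Since $\beta>0$, it enters \eqref{eq:start} with a negative sign, and we now show that it dominates all the errors.

\subsection{Dispersion term analysis}
The operator $K^n$ is the sum of all words of length $n$ in the letters $U^{\pm4},V^{\pm4}$. Let $\ell_n$ be the number of these words that have degree zero. Thus $\ell_n=\binom n{n/2}^2$ for even $n$, and $\ell_n=0$ for odd $n$. The \emph{area} $|\omega|$ of such a word is the least number of conjugates of $(U^4V^4U^{-4}V^{-4})^{\pm1}$ whose product is $\omega$ in the free group. Let $A_n:=\sum_\omega|\omega|^2$, which is zero for $n<4$.

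For $f(k)=\sum f_nk^n$, analytic in $|k|<12$, define
$$\bar f:=\sum_nf_n\ell_n,\qquad f^\sharp:=\tfrac14\sum_nf_n\ell_{n+1}.$$
If $U^4$ and $V^4$ commute, these are the coefficients of $1$ and of $U^{-4}$ in $f(K)$. The next lemma collects the numerical facts that we need. It is proved in Appendix \ref{sec:deferred}.

\begin{lemma}\label{lem:numbers}
Let $\lambda_0:=8\overline{h'}-48\bar\beta+16\beta^\sharp$. Then $0.074<\lambda_0<0.08$, and
\begin{gather*}
\bar\beta\ge5.898\cdot10^{-4},\qquad|\beta^\sharp|\le5.3\cdot10^{-5},\\
\sum_n\big(|h_n|+8|h'_n|+96|\beta_n|\big)A_n\le1.125\cdot10^{-4},\qquad\tfrac14\sum_n|\beta_n|A_{n+1}\le1.4\cdot10^{-6}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:disp}
The right side of \eqref{eq:start} is at most $\bar h+\lambda_0w-D/400$, with equality if $D=0$.
\end{lemma}
\begin{proof}
Moving two factors $U^2$ past four factors $V$ takes eight swaps. Each swap changes the sign and makes an error of $2$-norm $\norm{d_1}_2$. The same is true with $U$ and $V$ exchanged, so
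$$\Xi:=\norm{U^4V^4-V^4U^4}_2\le8\min_j\norm{d_j}_2\le8\sqrt{2D}.$$
A word $\omega$ as above then satisfies $\norm{1-\omega}_2\le|\omega|\,\Xi$.

The set of these words is closed under inversion. So the degree zero part of $K^n$ is $\ell_n-Q_n$, where
$$Q_n:=\sum_\omega(1-\Re\omega)\ge0,\qquad\tau Q_n\le\tfrac12A_n\Xi^2\le64A_nD.$$
For any $T$ of degree zero it follows that
$$|\tau(f(K)T)-\bar f\,\tau T|\le64D\norm T\sum_n|f_n|A_n.$$
Apply this with $T=1,Y,Z_0$. By Lemmas \ref{lem:cubic} and \ref{lem:numbers},
\begin{equation}\label{eq:diag}
\tau h(K)+\tau(h'(K)Y)-\tau(\beta(K)Z_0)=\bar h+8\overline{h'}w-\bar\beta(48w+24D)+\eta_1,\qquad|\eta_1|\le0.0072D.
\end{equation}

Write the parts of $\beta(K)$ of degree $(-4,0)$ and $(0,-4)$ as $U^{-4}B_1$ and $V^{-4}B_2$. The remaining contribution to \eqref{eq:start} is $-2\Re\tau(B_1Z_1+B_2Z_2)$. In $B_1$, the coefficient $\beta_n$ multiplies the degree zero words of length $n+1$ that begin with $U^4$. By symmetry these account for a quarter of $\ell_{n+1}$ and a quarter of $A_{n+1}$, and likewise for $B_2$. Since $|\omega|\le|\omega|^2$, we get $\norm{B_j-\beta^\sharp}_2\le1.4\cdot10^{-6}\,\Xi$. Lemma \ref{lem:cubic} now gives
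\begin{equation}\label{eq:off}
-2\Re\tau(B_1Z_1+B_2Z_2)=16\beta^\sharp w+\eta_2,
\end{equation}
where
$$|\eta_2|\le56|\beta^\sharp|D+2\cdot1.4\cdot10^{-6}\cdot8\sqrt{2D}\cdot24\sqrt{2D}\le0.0041D.$$
Add \eqref{eq:diag} and \eqref{eq:off}, and use $24\bar\beta-0.0072-0.0041>\frac1{400}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cert}}
\begin{proof}[Proof of Theorem \ref{thm:cert}]
At flux $\frac\pi2$ we have $R=0$ and $w=D=0$, so $\bar h=\Omega_2(\pi/2)$. Hence \eqref{eq:start} and Lemma \ref{lem:disp} give
$$\Omega_2-\lambda_0w\le\Omega_2(\pi/2)-D/400-c_*\norm R_2^2.$$
It remains to bound $\cD(U,V)$ by a multiple of $D+\norm R_2^2$. Both terms are needed, since $D$ vanishes on every checkerboard field with fluxes $\frac\pi2\pm\delta$.

Let $A:=UV$ and $B:=VU$, so that $W=AB^*$. The part of $R$ of degree $(2,2)$ is
$$U^2V^2+V^2U^2+(A+B)^2=Ud_2+Vd_1+A^2+B^2,$$
and its $2$-norm is at most $\norm R_2$. We also have
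$$AB-BA=Ud_2-d_1V,\qquad(W+W^*)BA=A^2+B^2-BA^*(AB-BA).$$
Together these give
$$\norm{W+W^*}_2\le\norm R_2+2\norm{d_1}_2+2\norm{d_2}_2.$$
In the notation of Lemma \ref{lem:cubic}, $a_1=W^*$ and $a_2=UW^*U^*$. Therefore
$$\norm{WU-UW}_2=\norm{a_1-a_2}_2\le\norm{a_1^*+a_2}_2+\norm{a_1+a_1^*}_2=\norm{d_1}_2+\norm{W+W^*}_2.$$
The bound for $\norm{WV-VW}_2$ follows by exchanging $U$ and $V$.
\end{proof}

\section{Changing the density via a deformation of the field}\label{sec:density}
From now on the gauge group is $U(1)$. At an irrational flux the spectrum is a Cantor set and there is no Chambers relation, so the argument above cannot be repeated. Instead we transport its conclusion, using a map on fields that sends $\pm\frac\pi2$ to $\pm2\pi\nu$.

\begin{definition}[Stability]
Let $\mu\in[1.7,2.3]$ and $\lambda\in\R$. We call $(\mu,\lambda)$ \emph{stable} if there is $m>0$ such that all fields satisfy
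$$\Omega_\mu(\phi)-\lambda\av{\cos\phi}\le\Omega_\mu(\pi/2)-m\,\cD_{1/4}(\phi).$$
\end{definition}

Since $2|\cos\phi|\ge\big||\phi|-\frac\pi2\big|$, we have $\cD(U,V)\ge\cD_{1/4}(\phi)$. So Theorem \ref{thm:cert} shows that $(2,\lambda_0)$ is stable.

\begin{proposition}\label{prop:move}
Suppose that $(\mu,\lambda)$ is stable. Then there are $\varepsilon,c>0$ with the following property. For each $|\nu-\frac14|<\varepsilon$ there is $\mu'$, with $|\mu'-\mu|\le0.1$, such that all fields satisfy
\begin{equation}\label{eq:moved}
\Omega_{\mu'}(\phi)-\lambda\av{\cos\phi}\le\Omega_{\mu'}(2\pi\nu)-\lambda\cos2\pi\nu-2c\,\cD_\nu(\phi).
\end{equation}
Consequently the conclusion of Theorem \ref{thm:main} holds with $\kappa=\lambda/2$.
\end{proposition}

\subsection{Smooth functionals of the field}
Let $\Lambda_n:=\{-n,\dots,n\}^2$. We consider functionals given in the form
$$\Psi(\phi)=\sum_{n\ge0}\big\langle\psi_n\big(\phi|_{x+\Lambda_n}\big)\big\rangle,$$
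where the average is over $x$, and $\psi_n$ is a smooth real function on $(\R/2\pi\Z)^{\Lambda_n}$ with $\psi_n(-\phi)=\psi_n(\phi)$. For such a representation put
$$\norm\Psi_{(j)}:=\sum_n|\Lambda_n|^j\norm{\psi_n}_{C^j}.$$
Here $\norm\cdot_{C^j}$ is the largest supremum of a partial derivative of order at most $j$.

\begin{lemma}\label{lem:smooth}
If $F\in C^\infty(\R)$, then $\phi\mapsto\tau F(H_\phi)$ has a representation in which all these norms are finite.
\end{lemma}
\begin{proof}
Expand $F(e)=\sum F_nT_n(e/4)$ in Chebyshev polynomials on $[-4,4]$. The coefficients decay faster than any power of $n$. The entry $T_n(H/4)(0,0)$ is a linear combination of closed walks of length at most $n$. It is therefore an even trigonometric polynomial in $\phi|_{\Lambda_n}$, of degree at most $n$ in each variable. It is bounded by $1$, so by Bernstein's inequality its partial derivatives of order $j$ are bounded by $n^j$.
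\end{proof}

\begin{lemma}\label{lem:taylor}
Suppose that $\norm\Psi_{(2)}<\infty$ and that the restriction of $\Psi$ to constant fields has a critical point at $\frac\pi2$. Then every field satisfies
$$|\Psi(\phi)-\Psi(\pi/2)|\le16\norm\Psi_{(2)}\,\cD_{1/4}(\phi).$$
\end{lemma}
\begin{proof}
Put $\delta_y:=|\phi(y)|-\frac\pi2$ and
$$\Delta:=\sum_{y\in\Lambda_n}\Big(\delta_y^2+\sum_j|e^{i\phi(y+e_j)}-e^{i\phi(y)}|^2\Big).$$
We claim that
\begin{equation}\label{eq:local}
\Big|\psi_n(\phi)-\psi_n(\tfrac\pi2)-\sum_{y\in\Lambda_n}\partial_y\psi_n(\tfrac\pi2)\,\delta_y\Big|\le16|\Lambda_n|\,\norm{\psi_n}_{C^2}\,\Delta.
\end{equation}

\noindent\emph{Case 1.} $\Delta\le\frac14$. Then $|\delta_y|\le\frac12$ on $\Lambda_n$. Two neighboring fluxes of opposite sign would contribute more than $1$ to $\Delta$, so $\phi$ has one sign on $\Lambda_n$. By evenness we may take it positive, and \eqref{eq:local} follows from Taylor's theorem.

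\noindent\emph{Case 2.} $\Delta>\frac14$. The left side is at most $(2+\frac\pi2|\Lambda_n|)\norm{\psi_n}_{C^2}\le4|\Lambda_n|\norm{\psi_n}_{C^2}$, which suffices.

Average \eqref{eq:local} over the translates of $\phi$ and sum over $n$. The average of $\Delta$ is $|\Lambda_n|\cD_{1/4}(\phi)$. The linear terms add up to $\av\delta\sum_{n,y}\partial_y\psi_n(\frac\pi2)$, which vanishes by hypothesis.
\end{proof}

The functional $\norm R_2^2$ has finite range, is nonnegative, and vanishes at $\frac\pi2$. So Lemma \ref{lem:taylor} applies to it. If $e\in I$, $s=e^2-4$ and $|k|\le4$, then $|s^2-12-k|\ge2$. Hence \eqref{eq:klein} bounds the density of states inside the gap:
\begin{equation}\label{eq:gapstates}
\rho(I)\le\tfrac14\norm R_2^2\le C\,\cD_{1/4}(\phi).
\end{equation}

\subsection{Proof of Proposition \ref{prop:move}}
\begin{proof}[Proof of Proposition \ref{prop:move}]
We first remove the corner of $\max(|e|,\mu)$. Choose a smooth even function $F$ with
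$$0\le F(e)-\max(|e|,\mu)\le\frac m{2C},$$
where $C$ is the constant in \eqref{eq:gapstates}. Choose it so that the difference is positive when $\big||e|-\mu\big|\le0.05$ and zero when $\big||e|-\mu\big|\ge0.1$. Let $\chi$ be a smooth even function equal to $1$ for $|e|\le\mu-0.05$ and to $0$ for $|e|\ge\mu+0.05$. For all small $\sigma\in\R$,
\begin{equation}\label{eq:Fsigma}
F(e)+\sigma\chi(e)\ge\max(|e|,\mu+\sigma),\qquad\text{with equality for $e\notin I$.}
\end{equation}
Define
$$\Phi_\sigma(\phi):=\tau(F+\sigma\chi)(H_\phi)-\lambda\av{\cos\phi}.$$
Stability and \eqref{eq:gapstates} give
\begin{equation}\label{eq:Phi0}
\Phi_0(\phi)\le\Phi_0(\pi/2)-\tfrac m2\,\cD_{1/4}(\phi).
\end{equation}

Next we choose $\sigma$. Write $2\pi\nu=\frac\pi2+t$. On constant fields $\xi$ the function $\Phi_0(\xi)$ is smooth by Lemma \ref{lem:smooth}, and $\Phi_0'(\frac\pi2)=0$ by \eqref{eq:Phi0}. For $\xi$ near $\frac\pi2$, equation \eqref{eq:label} gives $\Phi_\sigma(\xi)=\Phi_0(\xi)+\sigma(1-\xi/\pi)$. Therefore the choice
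$$\sigma:=\pi\,\Phi_0'(\tfrac\pi2+t)=O(t)$$
makes $2\pi\nu$ a critical point of $\Phi_\sigma$ among constant fields.

Finally we deform the field. For $|t|\le\frac12$, the map $J_t(\xi):=\xi+t\sin\xi$ is an odd diffeomorphism of the circle that sends $\pm\frac\pi2$ to $\pm2\pi\nu$. Applied at every plaquette, it is a bijection on fields. Let
$$\Psi_t:=\Phi_\sigma\circ J_t-\Phi_0.$$
By the chain rule and the mean value theorem, $\norm{\Phi_0\circ J_t-\Phi_0}_{(2)}=O(t)\norm{\Phi_0}_{(3)}$. Together with Lemma \ref{lem:smooth} and $\sigma=O(t)$, this gives $\norm{\Psi_t}_{(2)}=O(t)$. On constant fields $\Psi_t$ is critical at $\frac\pi2$. Lemma \ref{lem:taylor} and \eqref{eq:Phi0} now give
$$\Phi_\sigma(J_t\phi)-\Phi_\sigma(2\pi\nu)\le-\big(\tfrac m2-O(t)\big)\,\cD_{1/4}(\phi),$$
uniformly in $\phi$. Since $J_t$ is odd and uniformly Lipschitz, $\cD_\nu(J_t\phi)$ is at most an absolute constant times $\cD_{1/4}(\phi)$.

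For small $t$ the spectrum of $H_{2\pi\nu}$ avoids $I$, so \eqref{eq:Fsigma} yields \eqref{eq:moved} with $\mu'=\mu+\sigma$. The last assertion follows from \eqref{eq:dual}, which by \eqref{eq:label} is an equality for the field $2\pi\nu$.
\end{proof}

Applying the proposition to $(2,\lambda_0)$ proves Theorem \ref{thm:main} for $\kappa=\kappa_0$.

\subsection{Proof of Theorem \ref{thm:free}}
\begin{proof}[Proof of Theorem \ref{thm:free}]
Part (a) is immediate from Theorem \ref{thm:main} with $\kappa=\kappa_0$.

For (b), join $\phi$ to the constant field $\av\phi$ by a line segment. A periodic function of mean zero on $\Z^2$ is the curl of a periodic function on the edges. The segment is therefore realized by a norm continuous path of operators, all commuting with the same magnetic translations. For small $\varepsilon$ their spectra avoid $I$. The spectral projections below the lower gap are then norm continuous, so their trace is constant. By \eqref{eq:label},
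$$N_{\mu'}(\phi)=\frac{\av\phi}{2\pi}.$$

Let $\delta:=\phi-2\pi\nu$. Use \eqref{eq:moved} for the pair $(2,\lambda_0)$. Since $|\mu'-2|\le0.1$, the distance in \eqref{eq:dual} is at least $0.4$, and we obtain
$$E_\nu(\phi)-E_\nu(2\pi\nu)\ge c\,\cD_\nu(\phi)-\kappa_0\big(\av{\cos\phi}-\cos2\pi\nu\big)+\frac{0.4}{2\pi}|\av\delta|.$$
All values of $\phi$ are within $8\varepsilon$ of $\frac\pi2$. So Taylor's theorem gives $\av{\cos\phi}-\cos2\pi\nu\le|\av\delta|+4\varepsilon\av{\delta^2}$. We have $\kappa_0<0.04<\frac{0.4}{2\pi}$ and $\av{\delta^2}\le\cD_\nu(\phi)$, so the claim follows after decreasing $\varepsilon$ and $c$.
\end{proof}

\section{A bound for any small coupling}\label{sec:small}
We now use the following part of the main result of \cite{Q}.

\begin{theorem}[\cite{Q}]\label{thm:Q}
Every periodic field satisfies $E_{1/4}(\phi)\ge E_{1/4}(\pi/2)$.
\end{theorem}

We first convert it into a statement at fixed chemical potential.

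\begin{lemma}\label{lem:grand}
Let $\mu_*:=2-\pi\lambda_0\in(1.74,1.77)$. Every field satisfies $\Omega_{\mu_*}(\phi)\le\Omega_{\mu_*}(\pi/2)$.
\end{lemma}
\begin{proof}
The function $\mathcal E_*(\nu):=\inf_\phi E_\nu(\phi)$ is convex. To see this, arrange large squares of two given fields periodically, in fixed proportions. As the squares grow, the moments of $\rho$ converge to those of the corresponding mixture of the two densities of states. The quantity \eqref{eq:E} is an integral of the quantile function of $\rho$, so it is continuous under this convergence. For the mixture, we may fill the two components to any two densities with the right mean.

Let $\mathcal E(\nu):=E_\nu(2\pi\nu)$. Near $\nu=\frac14$, equations \eqref{eq:dual} and \eqref{eq:label} give
$$\mathcal E(\nu)=1-2\nu-\tfrac12\Omega_2(2\pi\nu).$$
This is smooth by Lemma \ref{lem:smooth}, because the spectrum avoids $I$. By Theorem \ref{thm:cert}, the function $\Omega_2(\xi)-\lambda_0\cos\xi$ is maximal at $\xi=\frac\pi2$. So $\Omega_2'(\frac\pi2)=-\lambda_0$ and $\mathcal E'(\frac14)=-\mu_*$.

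Now $\mathcal E_*\le\mathcal E$, with equality at $\frac14$ by Theorem \ref{thm:Q}. A supporting line of $\mathcal E_*$ at $\frac14$ must therefore have slope $-\mu_*$. Hence
$$E_\nu(\phi)+\mu_*\nu\ge E_{1/4}(\pi/2)+\mu_*/4\qquad\text{for all $\nu$ and $\phi$.}$$
Take $\nu=N_{\mu_*}(\phi)$ and use the equality case of \eqref{eq:dual} on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\kappa=\theta\kappa_0$ with $0<\theta\le1$, and put $\mu:=(1-\theta)\mu_*+2\theta$. The quantity $\Omega_\mu(\phi)$ is convex in $\mu$. For $\phi\equiv\frac\pi2$ it is affine on $[\frac32,\frac52]$. So Lemma \ref{lem:grand} and Theorem \ref{thm:cert} give
$$\Omega_\mu(\phi)\le(1-\theta)\Omega_{\mu_*}(\phi)+\theta\,\Omega_2(\phi)\le\Omega_\mu(\pi/2)+2\kappa\av{\cos\phi}-\theta m\,\cD_{1/4}(\phi).$$
Thus $(\mu,2\kappa)$ is stable, and Proposition \ref{prop:move} applies.
\end{proof}

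\begin{remark}\label{rem:zero}
The interval of densities given by this proof shrinks as $\kappa\to0$. By Proposition \ref{prop:move}, the conjecture \eqref{eq:conj} holds for all fields on an interval around $\frac14$ as soon as $(\mu_*,0)$ is stable. This is a quantitative strengthening of Lemma \ref{lem:grand}, and it is not proved here.
\end{remark}

\appendix
\section{Deferred proofs}\label{sec:deferred}
\begin{proof}[Proof of Lemma \ref{lem:numbers}]
\emph{Taylor coefficients.} As functions of $z=12+k$, both $h'$ and $\beta$ are analytic on $\C\setminus(-\infty,0]$. There $\Re r>0$, so $\Re q\ge2$, and
$$|h'|\le\tfrac1{16}|z|^{-1/2},\qquad|\beta|\le\tfrac1{256}|z|^{-1/2}.$$
Collapsing Cauchy's formula onto the cut gives $|h'_n|\le c_n/16$ and $|\beta_n|\le c_n/256$, where
$$c_n:=\frac1\pi\int_0^\infty\frac{t^{-1/2}\,dt}{(12+t)^{n+1}}=\binom{2n}n4^{-n}12^{-n-1/2}.$$
It follows that $|h_n|\le c_{n-1}/(16n)$ for $n\ge1$. We have $c_{n+1}\le c_n/12$ and
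$$c_1<1.203\cdot10^{-2},\qquad c_2<7.52\cdot10^{-4},\qquad c_3<5.23\cdot10^{-5},\qquad c_4<3.81\cdot10^{-6}.$$

\emph{The constants.} For $n\ge2$ we have $\ell_n\le4^{n-1}$. Summing geometric series with ratio $\frac{16}{144}$ gives
$$\sum_{n\ge2}c_n\ell_n\le\tfrac92c_2,\qquad\tfrac14\sum_{n\ge1}c_n\ell_{n+1}\le\tfrac98c_1.$$
Hence
$$|\overline{h'}-h'(0)|\le2.12\cdot10^{-4},\qquad|\bar\beta-\beta(0)|\le1.33\cdot10^{-5},\qquad|\beta^\sharp|\le5.3\cdot10^{-5}.$$
At $k=0$ we have $r=2\sqrt3$ and $q=1+\sqrt3$, so $h'(0)=0.013207\ldots$ and $\beta(0)=5.898\ldots\cdot10^{-4}$.

The function $\beta$ is a product of positive decreasing convex functions, so it is convex. The number $\bar\beta$ is the mean of $\beta(2\cos\xi_1+2\cos\xi_2)$ over the torus, so Jensen's inequality gives $\bar\beta\ge\beta(0)$. Therefore
\begin{align*}
\lambda_0&\le8(0.01342)-48(5.898\cdot10^{-4})+16(5.3\cdot10^{-5})<0.08,\\
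\lambda_0&\ge8(0.012995)-48(6.032\cdot10^{-4})-16(5.3\cdot10^{-5})>0.074.
\end{align*}

\emph{Areas.} We have $A_4=8$. By the isoperimetric inequality for $\Z^2$, a closed word of length $n$ has area at most $n^2/16$. So $A_n\le\ell_n(n^2/16)^2$. For $n=6,8,10,12$ this bounds $12^{4-n}A_n$ by $14.07$, $3.79$, $0.84$ and $0.17$ respectively. From then on, the ratio of consecutive bounds is at most $\frac19(\frac76)^4<0.21$. Hence
$$\sum_{n\ge4}12^{4-n}A_n\le27.$$
The two sums in the lemma are therefore at most
$$27\Big(\frac{c_3}{64}+\frac{c_4}2+\frac{3c_4}8\Big)<1.125\cdot10^{-4}\qquad\text{and}\qquad\frac{27c_3}{1024}<1.4\cdot10^{-6},$$
as required.
\end{proof}

\end{document}
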